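\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\D^{\mathsf{b}}}
\newcommand{\Dsg}{\D_{\mathsf{sg}}}
\newcommand{\Dcsg}{\D_{\mathsf{csg}}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\iEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\iHom}{\mathcal{H}\mathit{om}}
\newcommand{\Kos}{\mathsf{Kos}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\Thick}{\mathsf{Thick}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\phat}{{}^{\wedge}_p}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
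\newcommand{\fS}{\mathfrak S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Singularity and cosingularity categories of $C^*BG$]
{The singularity and cosingularity categories of $C^*BG$ for groups
with reflection automisers and groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the bounded derived category of $C^*BG$ with a category of
graded matrix factorisations for two families of finite groups. The
first consists of the groups with an abelian Sylow $p$-subgroup, $p$
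odd, whose automiser is generated by reflections. The second consists
of the groups of Lie type, at non-defining primes which are not
torsion primes. We describe the singularity and cosingularity
categories, classify their thick subcategories, and prove for these
groups the conjecture that the cochains on a Sylow subgroup generate
the bounded derived category. For the first family we give a formula
for the potential, and show that the support of the singularity
category is the nucleus. Rank one gives the theorem of Benson and
Greenlees on cyclic Sylow subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to compute the singularity and cosingularity
categories of the cochain algebra $C^*BG$, over a field $k$ of
characteristic $p$, for two families of finite groups of unbounded
$p$-rank. For an augmented differential graded (DG) algebra $\fa$ with
Noetherian homology, $\Db(\fa)$ denotes the derived category of
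modules with finitely generated homology. Following Greenlees and
Stevenson~\cite{GS}, we put
\[ \Dsg(\fa)=\Db(\fa)/\Thick(\fa),\qquad
   \Dcsg(\fa)=\Db(\fa)/\Thick(k). \]
Benson and Greenlees~\cite{BG1,BG2} treated the groups with cyclic
Sylow $p$-subgroups. There $C_*\Omega BG\phat$ and $C^*BG$ belong to a
family of Koszul dual pairs $A$, $B$, with parameters satisfying
$ah-b\ell=1$. The main theorem of~\cite{BG2} says that
$\Dcsg(A)\simeq\Dsg(B)$ has $|b|(h-1)$ indecomposable objects, and
Auslander--Reiten quiver $\bZ A_{h-1}/T^{|b|}$.

We shall see that such a pair is controlled by the monomial
$x^h\tau^\ell$, where $x$ and $\tau$ are the polynomial generators of
$H_*B$ and $H_*A$. In higher rank a power series takes the place of
the monomial. Grading homologically, take variables $x_1,\dots,x_r$ of
negative even degree and $\tau_1,\dots,\tau_s$ of non-negative even
degree. Let $S=k[[x,\tau]]$ be the graded ring whose degree $n$ part
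consists of the possibly infinite linear combinations of monomials of
degree $n$. A \emph{potential} is an element $w$ of degree $-2$ in the
ideal $(\tau)$.

We begin by constructing from $w$ a DG algebra $B$ over $k[x]$ and a DG
algebra $A$ over $k[[\tau]]$. Each is universal for a solution of the
equation $d\xi+\xi^2=w$. We compare their modules with the homotopy
category $\MF(S,w)$ of finitely generated graded free $S$-modules with
an endomorphism of degree $-1$ whose square is $w$. Let $\MF_\tau$ be
the subcategory of objects on which every $\tau_j$ acts nilpotently,
and define $\MF_x$ likewise. Let $\Sing(w)$ be the set of homogeneous
primes $\fq$ of $S$ with $w\in\fq^2S_\fq$.

\begin{theorem}\label{th:main}
Let $k$ be any field and $w$ a potential. There are equivalences of
triangulated categories $\Db(A)\simeq\MF(S,w)\simeq\Db(B)$, inducing
\begin{align*}
\Dcsg(A)&\simeq\MF(S,w)/\MF_\tau\simeq\Dsg(B),\\
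\Dsg(A)&\simeq\MF(S,w)/\MF_x\simeq\Dcsg(B).
\end{align*}
The Krull--Schmidt theorem holds in $\Db(B)$. The thick subcategories
of $\Db(B)$, $\Dsg(B)$ and $\Dcsg(B)$ are in bijection with the
specialisation closed subsets of the spaces $\Sing(w)$,
$\Sing(w)\setminus V(\tau)$ and $\Sing(w)\setminus V(x)$ respectively.
\end{theorem}

Taking $w=x^h\tau^\ell$ we recover the classification in~\cite{BG2}
(Example~\ref{eg:rank1}), together with a description of the whole
bounded derived category. Our principal result is that the algebras
$A$ and $B$ arise from many more groups.

\begin{theorem}\label{th:groups}
Let $k$ have characteristic $p$, and let $G$ be a finite group with
Sylow $p$-subgroup $P\ne1$. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] The prime $p$ is odd, $P$ is abelian of rank $r$, and
the automiser $W=N_G(P)/C_G(P)$ is generated by reflections, that is,
by elements fixing a hyperplane of $P/\Phi(P)$ pointwise. Let
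$d_1,\dots,d_r$ be the degrees of the basic invariants of $W$.
\item[\rm(b)] $G$ is the group of fixed points of a Steinberg
endomorphism of a connected reductive group $\mathbf G$ in
characteristic other than $p$, and $H^*(B\mathbf G(\bC);\bF_p)$ is a
polynomial ring on generators of even degrees $2d_1,\dots,2d_r$.
\end{enumerate}
Then there is a potential $w$, in variables of degrees $|x_i|=-2d_i$
and $|\tau_i|=2d_i-2$ for $1\le i\le r$, such that $C^*BG\simeq B$ and
$C_*\Omega BG\phat\simeq A$ as DG algebras. Thus Theorem~\ref{th:main}
applies, and in particular
\[ \Db(C^*BG)\simeq\MF(k[[x,\tau]],w)\simeq\Db(C_*\Omega BG\phat). \]
Moreover, $\Db(C^*BG)=\Thick(C^*BP)$.
\end{theorem}

For $p$ odd, case (a) includes all groups with cyclic Sylow
$p$-subgroups, and the symmetric groups $\fS_n$ with $p\le n<p^2$. In
case (b), $P$ need not be abelian. The hypothesis on $\mathbf G$ holds
for $GL_n$, $SL_n$ and $Sp_{2n}$ at every prime, including $2$, and
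for all simply connected semisimple groups if $p\ge7$.

In case (b) our construction of $w$ is inductive, and we do not have a
closed formula. In case (a) we can say more. Write $P$ as a product of
$W$-invariant homocyclic groups. We may choose basic invariants
$f_1,\dots,f_r\in\bF_p[z_1,\dots,z_r]$ so that each $f_i$ involves only
the coordinates of one factor (Section~\ref{se:abelian}), and we write
$\ell_i$ for the exponent of that factor. We say that a triangulated
category has \emph{finite type} if there is an object $Z$ such that
every object is a summand of a finite sum of shifts of $Z$.

\begin{theorem}\label{th:explicit}
In case {\rm(a)} we may take
\[ w=\sum_{i=1}^r\tau_i^{\ell_i}g_i(x),\qquad\text{where}\qquad
 g_i(f_1,\dots,f_r)=\sum_{j=1}^r
 z_j\Bigl(\frac{\partial f_i}{\partial z_j}\Bigr)^{\ell_i}. \]
\begin{enumerate}
\item[\rm(i)] $\Sing(w)$ is defined by the equations
$\sum_i\tau_i^{\ell_i}\,\partial g_i/\partial x_m=0$, $1\le m\le r$.
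\item[\rm(ii)] The support of $\Dsg(C^*BG)$ is the nucleus of $G$.
\item[\rm(iii)] $\Dcsg(C^*BG)$ has finite type if and only if $P$ is
cyclic. $\Dsg(C^*BG)$ has finite type if and only if $P$ is cyclic or
$W=1$.
\end{enumerate}
\end{theorem}

Part (iii) shows that a finite list of indecomposables is special to
rank one. This is why we classify thick subcategories.

The closest earlier calculations beyond the cyclic case are those of
Benson~\cite{B3} for dihedral, semidihedral and quaternion Sylow
$2$-subgroups. The last chapter of that work discusses the growth of
$H_*\Omega BG\phat$ for other groups, among them groups of the kinds
considered here. This growth is not always polynomial, so some
hypothesis on $G$ is needed in Theorem~\ref{th:groups}.
Greenlees~\cite{Gr} identifies $\Dsg(C^*BG)$ in general with the
bounded derived category of a localisation of $C_*\Omega BG\phat$, and
gives a \v Cech construction of the localisation under a complete
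intersection hypothesis.

The equality $\Db(C^*BG)=\Thick(C^*BP)$ is conjectured for all finite
groups in~\cite{BG3}. It is proved there when all centralisers of
elements of order $p$ are $p$-nilpotent. Benson and Carlson~\cite{BC}
prove it for $\bZ/2\times A_4$ at $p=2$, and for $\bZ/3^n\times\fS_3$
at $p=3$; the latter groups belong to case (a).
Theorem~\ref{th:explicit}\,(ii) is also conjectured for all finite
groups in the first version of~\cite{BG3}. We use the definition of
support given by Peirce~\cite{Pe}, who proves an analogue for compact
Lie groups in non-modular characteristic.

Theorem~\ref{th:main} adapts known ideas to our graded setting. The
equivalences are a form of curved Koszul duality, as developed by
Positselski~\cite{Po} and applied to matrix factorisations by
Tu~\cite{Tu}; see also Dyckerhoff~\cite{Dy}. Thick subcategories for
ungraded hypersurfaces were classified by Takahashi~\cite{Ta},
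Stevenson~\cite{St} and Hirano~\cite{Hi}. We prove the versions we need
in Sections~\ref{se:Q}--\ref{se:AB}. The main new step is to find a
solution of $d\xi+\xi^2=w$ in a model of $C^*BG$. We do this by
invariant theory in Section~\ref{se:abelian}, and by a parity argument
in Section~\ref{se:Lie}. Theorems~\ref{th:groups}
and~\ref{th:explicit} are proved in Sections~\ref{se:BG}
and~\ref{se:nucleus}. We finish with symmetric and general linear
groups.

\section{The DG algebra $Q$}\label{se:Q}

In this section we construct the DG algebra of which $A$ and $B$ are
special cases. Throughout the paper, elements, ideals, primes and
localisations are homogeneous. We write $V(I)$ for the set of primes
containing $I$, and $\kappa(\fq)$ for the graded residue field at
$\fq$.

By a \emph{regular local ring} we mean a commutative Noetherian graded
$k$-algebra $R$, concentrated in even degrees, with a unique maximal
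homogeneous ideal $\fm$, which is generated by a regular sequence. Such
a ring is a domain of finite graded global dimension, its finitely
generated graded projective modules are free, and its localisations at
primes are regular local. See~\cite[\S\S1.5, 2.2]{BH}. We write
$\Kos_R(a)$ for the Koszul complex on a sequence $a$ in $R$.

Let $v=(v_1,\dots,v_s)$ be variables of even degree. For a graded
$R$-module $M$, the degree $n$ part of $M[[v]]$ consists of the formal
sums $\sum_\alpha m_\alpha v^\alpha$ with $|m_\alpha|+|v^\alpha|=n$.
The ring $R[[v]]$ is the graded completion of $R[v]$ at $(v)$, and is
again regular local. Fix an element
$w=\sum_{\alpha\ne0}w_\alpha v^\alpha$ of degree $-2$ in $R[[v]]$.

\begin{definition}
A \emph{$w$-system} in a DG $R$-algebra $L$ is an element
$\xi=\sum_{\alpha\ne0}\xi_\alpha v^\alpha$ of degree $-1$ in $L[[v]]$
satisfying $d\xi+\xi^2=w$. In terms of coefficients,
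\begin{equation}\label{eq:system}
d\xi_\alpha=w_\alpha-\sum_{\beta+\gamma=\alpha}\xi_\beta\xi_\gamma.
\end{equation}
We define $Q=Q(R,v,w)$ to be the free $R$-algebra on generators
$\xi_\alpha$ $(\alpha\ne0)$ of degree $-1-|v^\alpha|$, with
differential given by~\eqref{eq:system}.
\end{definition}

We have $d^2=0$, because $d^2\xi=-(w-\xi^2)\xi+\xi(w-\xi^2)=0$. A map
of DG $R$-algebras $Q\to L$ is the same thing as a $w$-system in $L$.
The construction extends that of~\cite[\S\S2--3]{BG2} to several
variables. Write $\xi_j$ and $w_j$ for the coefficients of $v_j$ in
$\xi$ and $w$, so that $d\xi_j=w_j$.

\begin{lemma}\label{le:HQ}
The products $\xi_{j_1}\cdots\xi_{j_m}$ with $j_1<\dots<j_m$ span a
subcomplex $\Kos_R(w_1,\dots,w_s)$ of $Q$, whose inclusion is a
quasi-isomorphism. Thus $H_*Q$ is a finitely generated $R$-module. If
$w\in(v)^3$ then $H_*Q=R\otimes\Lambda(t_1,\dots,t_s)$ as an algebra,
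where $t_j=[\xi_j]$.
\end{lemma}
\begin{proof}
Give $\xi_\alpha$ \emph{weight} $\alpha_1+\dots+\alpha_s$. The words of
weight at most $n$ span a subcomplex, and these subcomplexes form an
exhaustive filtration beginning at $n=0$. In the associated graded
algebra the term $w_\alpha$ disappears from~\eqref{eq:system}. What
remains is $R$ tensored with the weightwise dual of the reduced bar
construction of $k[v]$. Its homology is
$R\otimes\Ext_{k[v]}(k,k)$, an exterior algebra on the classes of the
$\xi_j$. So the inclusion is a quasi-isomorphism on associated graded
complexes, and hence is a quasi-isomorphism. If $w\in(v)^3$ then the
$\xi_j$ are cycles, and~\eqref{eq:system} in weight two shows that
$\xi_j^2$ and $\xi_i\xi_j+\xi_j\xi_i$ are boundaries.
\end{proof}

\section{The derived category}\label{se:Db}

Let $S$ be a regular local ring and let $w\in S$ have degree $-2$. A
\emph{factorisation} of $w$ is a graded $S$-module $F$ with an
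endomorphism $D$ of degree $-1$ such that $D^2=w$. The homomorphisms
between two factorisations form a complex $\iHom(F,F')$, with
differential $\phi\mapsto D\phi-(-1)^{|\phi|}\phi D$. We write
$\Hom_*(F,F')$ for its homology. The factorisations which are free of
finite rank have a triangulated homotopy category $\MF(S,w)$. We allow
$w=0$.

\begin{lemma}\label{le:minimal}
Every object of $\MF(S,w)$ is isomorphic to one which is
\emph{minimal}, in the sense that $DF\subseteq\fm F$.
\end{lemma}
\begin{proof}
Suppose that $De\notin\fm F$ for a basis element $e$. The degrees of
$e$ and $De$ have opposite parity, so these two elements are part of a
basis. They span a contractible subfactorisation. The quotient has
smaller rank, and is isomorphic to $F$ in $\MF(S,w)$.
\end{proof}

\begin{lemma}\label{le:R}
Let $M$ be a DG module over a regular local ring $R$, and suppose that
$M$ is projective as a graded module.
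\begin{enumerate}
\item[\rm(i)] If $M$ is acyclic then $M=U\oplus dU$ with $d$ injective
on $U$, so $M$ is contractible.
\item[\rm(ii)] If $H_*M$ is finitely generated then $M$ is in
$\Thick(R)$, and $M=M_0\oplus C$ as a DG module, with $M_0$ free of
finite rank and $C$ acyclic.
\end{enumerate}
In particular, $\MF(R,0)$ is equivalent to $\Thick(R)\subseteq\D(R)$.
\end{lemma}
\begin{proof}
(i) The cycles $Z$ lie in an exact sequence
$0\to Z\to M\to\Sigma Z\to0$. So $Z$ is an $n$th syzygy for every $n$,
and is therefore projective. Hence the sequence splits. Taking cones,
we also see that a quasi-isomorphism between graded projective DG
modules is a homotopy equivalence.

(ii) Choose a map from a finite sum of shifts of $R$ to $M$ which is
surjective in homology, and bijective if $H_*M$ is free. If $H_*M$ is
not free, the homology of the fibre has smaller projective dimension.
By induction, $M$ is quasi-isomorphic, and so homotopy equivalent, to a
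semifree module of finite rank. By Lemma~\ref{le:minimal}, it is
homotopy equivalent to a minimal $M_0$ of finite rank. The composite
$M_0\to M\to M_0$ is homotopic to the identity. It is therefore the
identity modulo $\fm$, and so is an isomorphism.
\end{proof}

We return to the situation of Section~\ref{se:Q}, and put $S=R[[v]]$.
If $M$ is a left DG $Q$-module then $M[[v]]$ is a factorisation of $w$,
with $D=d+\xi$. Conversely, let $M$ be a graded $R$-module and let
$D=\sum D_\alpha v^\alpha$ have degree $-1$ and square $w$. Then $M$ is
a DG $Q$-module, with differential $D_0$ and with $\xi_\alpha$ acting
as $D_\alpha$.

Consider the DG category whose objects are these $M[[v]]$ with $M$
graded projective over $R$, and whose morphism complexes are
$\iHom_R(M,N)[[v]]$. It is closed under shifts and cones, so its
homotopy category $\cT$ is triangulated. The objects with $M$ of finite
rank form the full subcategory $\MF(S,w)$.

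\begin{lemma}\label{le:constant}
A morphism $M[[v]]\to N[[v]]$ whose constant term is a
quasi-isomorphism is an isomorphism in $\cT$.
\end{lemma}
\begin{proof}
The cone has the form $C[[v]]$ with $C$ acyclic. By Lemma~\ref{le:R},
$C$ has an $R$-linear contraction $\sigma$. The series
$u=D\sigma+\sigma D$ commutes with $D$ and has constant term $1$. So it
is invertible, and $\sigma u^{-1}$ is a contraction of $C[[v]]$.
\end{proof}

\begin{theorem}\label{th:DQ}
The functor $M\mapsto M[[v]]$ on semifree $Q$-modules gives a
triangulated equivalence $\D(Q)\simeq\cT$. It restricts to an
equivalence $\Db(Q)\simeq\MF(S,w)$.
\end{theorem}
\begin{proof}
Let $M$ and $N$ be semifree. Put $H=\iHom_R(M,N)$, and let $H_+$ be the
subcomplex of $H[[v]]$ consisting of the series with no constant term.
The component of the differential from $H$ to $H_+$ is
$\phi\mapsto\xi\phi-(-1)^{|\phi|}\phi\xi$, and its kernel is
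$\iHom_Q(M,N)$. It is surjective. Indeed, $M$ has an $R$-basis
consisting of words in the $\xi_\alpha$ applied to the members of a
$Q$-basis. Given $\sum\psi_\alpha v^\alpha$, we define a preimage
$\phi$ to be zero on the $Q$-basis, and then recursively by
\[ \phi(\xi_\alpha m)=(-1)^{|\phi|}
   \bigl(\xi_\alpha\phi(m)-\psi_\alpha(m)\bigr). \]
So $H[[v]]/\iHom_Q(M,N)$ is a shift of the cone of an isomorphism, and
$\iHom_Q(M,N)\to H[[v]]$ is a quasi-isomorphism. Thus the functor is
fully faithful. It is essentially surjective, by
Lemma~\ref{le:constant} applied to semifree resolutions.

If $M$ has finite rank over $R$ then it is in $\Db(Q)$. Conversely, let
$M$ be a semifree $Q$-module in $\Db(Q)$. By Lemmas~\ref{le:HQ}
and~\ref{le:R}, we have $M=M_0\oplus U\oplus dU$ over $R$, with $M_0$ a
subcomplex which is free of finite rank. The map
\[ M_0[[v]]\oplus U[[v]]\oplus\Sigma^{-1}U[[v]]\to M[[v]],\qquad
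   (m,u,u')\mapsto m+u+Du' \]
has invertible constant term, so it is invertible. The submodule
$U[[v]]\oplus DU[[v]]$ is stable under $D$, because $D^2=w$. The
quotient is a factorisation with underlying module $M_0[[v]]$. The
constant term of the quotient map is the projection $M\to M_0$, so the
quotient map is an isomorphism in $\cT$ by Lemma~\ref{le:constant}.
\end{proof}

\begin{remark}\label{rk:action}
The theorem makes the graded morphism spaces of the whole of $\D(Q)$
into $S$-modules, and composition is $S$-bilinear. For $a\in S$, the
objects on which $a$ acts as zero are therefore closed under shifts and
arbitrary direct sums. Those on which it acts nilpotently form a thick
subcategory.
\end{remark}

Given an expression $w=\sum_{i=1}^na_ib_i$, the \emph{Koszul
factorisation} $K(a;b)$ is $S\otimes\Lambda(\theta_1,\dots,\theta_n)$,
with $|\theta_i|=|a_i|+1$ and
$D=\sum_i(a_i\,\partial/\partial\theta_i+b_i\theta_i)$.

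\begin{proposition}\label{pr:QK}
Write $w=\sum_jv_jb_j$. Then $Q[[v]]$ is isomorphic in $\cT$ to a shift
of $K(v;b)$.
\end{proposition}
\begin{proof}
Let $M$ be a semifree $Q$-module. Evaluating at
$\theta_1\cdots\theta_s$ and taking the constant term gives a natural
surjective chain map from $\iHom(K(v;b),M[[v]])$ to a shift of $M$. We
show that its kernel is acyclic.

Grade the homomorphisms by the exterior power on which they are
supported. The part $\delta$ of the differential coming from
$\sum v_j\,\partial/\partial\theta_j$ raises this degree by one, and
the other parts do not raise it. Now $\delta$ comes from the Koszul
complex $\Hom_k(\Lambda(\theta),k[v])$, whose homology is $k$, in top
exterior degree. The kernel of the map from this complex to $k$ has a
$k$-linear contraction respecting the multigrading by monomials in $v$.
Tensoring with $M$ and completing, we get a contraction $\sigma$ of our
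kernel with respect to $\delta$, lowering exterior degree by one. The
commutator of $\sigma$ with the whole differential is the identity plus
an operator which lowers exterior degree. It is therefore invertible,
and the kernel is acyclic.

So a shift of $K(v;b)$ represents the functor $H_0$ on $\D(Q)$, as does
$Q$. The result follows from Yoneda's lemma.
\end{proof}

\section{Classification of thick subcategories}\label{se:thick}

Let $S$ be a regular local ring and let $w\in S$ have degree $-2$. We
define $\Sing(w)$ as in the introduction. For $F$ in $\MF(S,w)$, let
$\supp F$ be the support of the finitely generated $S$-module
$\End_*(F)$. Thus $\supp F\subseteq V(a)$ if and only if $a$ acts
nilpotently on $F$.

\begin{lemma}\label{le:supp}
A prime $\fq$ is in $\supp F$ if and only if $w\in\fq$ and
$H_*(F\otimes_S\kappa(\fq))\ne0$. In that case $\fq\in\Sing(w)$. For a
map $S\to S'$ of regular local rings, $\supp(F\otimes_SS')$ is the
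inverse image of $\supp F$. Finally, $\supp K(a;b)=V(a,b)$.
\end{lemma}
\begin{proof}
Replace $F_\fq$ by a minimal factorisation $F'$ over $S_\fq$. This is
contractible only if it is zero. If it is not zero then
$w\in\fq^2S_\fq$, since $w=D^2$, and $F'\otimes\kappa(\fq)$ has zero
differential. This proves the first two statements. The third follows,
because an extension of graded fields is faithfully flat. On $K(a;b)$,
the operators $\theta_i$ and $\partial/\partial\theta_i$ are null
homotopies for $a_i$ and $b_i$. At a prime containing all the $a_i$ and
$b_i$ this factorisation is minimal and non-zero.
\end{proof}

\begin{lemma}\label{le:realise}
If $\fq\in\Sing(w)$ then there is an $F$ with $\supp F=V(\fq)$.
\end{lemma}
\begin{proof}
If $w=0$, take the Koszul complex on generators of $\fq$. Otherwise we
use Eisenbud's construction~\cite[\S\S5--6]{Ei}. Put $\bar S=S/(w)$,
and let $N$ be a high syzygy of $S/\fq$ over $\bar S$. It has a finite
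free resolution $0\to F_1\xrightarrow{\phi}F_0\to N\to0$ over $S$,
concentrated in even degrees. Since $wN=0$, there is a map $\psi$ with
$\phi\psi=w$ and $\psi\phi=w$. This makes $F=F_0\oplus\Sigma F_1$ into
a factorisation.

For a prime $\fp$ containing $w$, $F_\fp$ is contractible if and only
if $N_\fp$ is free over $\bar S_\fp$. This is because the contractible
pieces removed in Lemma~\ref{le:minimal} have free cokernels, whereas a
non-zero minimal factorisation gives an infinite minimal resolution of
its cokernel. If $\fp\not\supseteq\fq$ then $N_\fp$ is a syzygy of
zero, so it is free. On the other hand $N_\fq$ is a syzygy of the
residue field of $\bar S_\fq$, which is not regular, so it is not free.
Since $\supp F$ is closed, it equals $V(\fq)$.
\end{proof}

We use the following version of Hopkins' theorem, due to Carlson and
Iyengar~\cite[Theorem~3.2]{CI}. Let $S$ be a commutative Noetherian
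ring graded in even degrees, and let $X$ and $Y$ be DG modules in
$\Thick(S)$. If the support of $H_*X$ is contained in that of $H_*Y$,
then $X$ is in $\Thick(Y)$.

\begin{theorem}\label{th:thick}
In $\MF(S,w)$ we have $F\in\Thick(F')$ if and only if
$\supp F\subseteq\supp F'$. Taking supports gives a bijection between
the thick subcategories of $\MF(S,w)$ and the specialisation closed
subsets of $\Sing(w)$.
\end{theorem}
\begin{proof}
The objects which vanish at a given prime form a thick subcategory, and
this gives one implication. Suppose that $\supp F\subseteq\supp F'$.
Choose $a=(a_1,\dots,a_n)$ with $V(a)=\supp F'$. After replacing the
$a_i$ by powers, they act as zero on $F$. Then $F$ is a summand of
$F\otimes_S\Kos_S(a)$.

By Lemma~\ref{le:R} and Hopkins' theorem, $\Kos_S(a)$ is in the thick
subcategory of $\MF(S,0)$ generated by $\iEnd(F')$. Applying the exact
functor $F\otimes_S-$, we find that $F$ is in the thick subcategory
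generated by
\[ F\otimes_S\iEnd(F')\cong\iHom(F',F)\otimes_SF'. \]
Here both sides are the tensor product of $F$, $F'$ and the $S$-dual of
$F'$, which is a factorisation of $-w$. Since $\iHom(F',F)$ is in
$\Thick(S)$, the right hand side is in $\Thick(F')$.

Now suppose that $\supp F$ is contained in the union of the supports of
the objects of a thick subcategory. As $\supp F$ has finitely many
minimal primes, it is contained in the support of a single such object.
So $F$ is in the subcategory. The bijection follows from this and
Lemmas~\ref{le:supp} and~\ref{le:realise}.
\end{proof}

\begin{corollary}\label{co:small}
Under the equivalence of Theorem~\ref{th:DQ}, $\Thick(Q)$ corresponds
to the factorisations with support in $V(v)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{pr:QK} and Lemma~\ref{le:supp}, $Q$ has support
$V(v,b)$, where $w=\sum v_jb_j$. A derivation takes $\fq^2S_\fq$ into
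$\fq S_\fq$, and $\partial w/\partial v_j\equiv b_j$ modulo $(v)$. So
every prime in $\Sing(w)\cap V(v)$ contains the $b_j$. Thus the support
of $Q$ is $\Sing(w)\cap V(v)$, and Theorem~\ref{th:thick} applies.
\end{proof}

\section{The DG algebras $A$ and $B$}\label{se:AB}

Let $S=k[[x,\tau]]$ and let $w$ be a potential. We have
$S=k[x][[\tau]]=k[[\tau]][[x]]$. Every monomial of $w$ is divisible by
some $\tau_j$ by hypothesis, and by some $x_i$ because its degree is
negative. So we may define
\[ A=Q(k[[\tau]],x,w),\qquad B=Q(k[x],\tau,w). \]
Each has an augmentation to $k$, sending the variables and the
$\xi_\alpha$ to zero.

\begin{proposition}\label{pr:Koszul}
The equivalences $\Db(A)\simeq\MF(S,w)\simeq\Db(B)$ of
Theorem~\ref{th:DQ} take $A$ to a shift of $k$, and $k$ to a shift of
$B$. The derived endomorphism algebra of the $B$-module $k$ is
quasi-isomorphic to $A^\op$.
\end{proposition}
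\begin{proof}
Write $w=\sum x_ic_i$ with $c_i\in(\tau)$. Then $K(x;c)=M[[\tau]]$,
where $M=\Kos_{k[x]}(x)$ and $\xi$ acts as $\sum c_i\theta_i$. The
augmentation $M\to k$ is a quasi-isomorphism of $B$-modules. So
$K(x;c)$ corresponds to the $B$-module $k$. By Proposition~\ref{pr:QK}
it also corresponds to a shift of the $A$-module $A$. The same argument
applies with $x$ and $\tau$ interchanged. The last statement holds
because the equivalences come from DG functors which are
quasi-isomorphisms on morphism complexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:Koszul} and Corollary~\ref{co:small}, $\MF_\tau$
corresponds to $\Thick(B)\subseteq\Db(B)$ and to
$\Thick(k)\subseteq\Db(A)$. Likewise $\MF_x$ corresponds to $\Thick(A)$
and to $\Thick(k)\subseteq\Db(B)$. This gives the equivalences. The
thick subcategories of a Verdier quotient correspond to the thick
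subcategories containing the kernel, so the three classifications
follow from Theorem~\ref{th:thick}.

The monomials of degree zero form a finitely generated monoid, so the
degree zero part $S_0$ is a complete Noetherian local ring. The degree
zero endomorphisms of an object of $\MF(S,w)$ form a finite
$S_0$-algebra, which is therefore semiperfect. Idempotents split in
$\Db(B)$, since it is a thick subcategory of $\D(B)$. These two facts
give the Krull--Schmidt theorem.
\end{proof}

\begin{example}\label{eg:rank1}
Let $r=s=1$, $|x|=-2a$, $|\tau|=2b$ and $w=-x^h\tau^\ell$, where
$a,b>0$, $h,\ell\ge2$ and $ah-b\ell=1$. The coefficient of the monomial
can be changed by rescaling the variables, as $h$ and $\ell$ are
coprime. In the DG algebra of~\cite[\S3]{BG2}, the defining relations
say that $-\sum_{i<h}\xi_ix^i$ is a $w$-system. By Lemma~\ref{le:HQ},
the resulting map from our $A$ is a quasi-isomorphism. The same holds
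for $B$ by symmetry. So these are the algebras of~\cite{BG2}.

Here $\Sing(w)=\{(x),(\tau),(x,\tau)\}$, so $\Db(B)$ has exactly five
thick subcategories. Dividing by $\MF_\tau$ has the effect of inverting
$\tau$ on morphisms. Every non-zero element of $S[\tau^{-1}]$ is a unit
times a power of $x$. So by Smith normal form, every factorisation over
this ring is a sum of shifts of the $K(x^i;-x^{h-i}\tau^\ell)$ with
$0\le i\le h$. These are defined over $S$, and therefore
$\Dsg(B)\simeq\MF(S[\tau^{-1}],w)$.

Taking cokernels as in~\cite{Ei} identifies this with the stable
category of finitely generated evenly graded modules over
$k[\tau^{\pm1}][x]/(x^h)$. As $a$ and $b$ are coprime, these are the
modules for the connected self-injective Nakayama algebra with $b$
simple modules and Loewy length $h$. We recover the $b(h-1)$
indecomposables and the quiver $\bZ A_{h-1}/T^b$ of~\cite{BG2}. The
category $\Dcsg(B)$ is treated in the same way, by inverting $x$.
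\end{example}

The next proposition explains why this behaviour does not persist.

\begin{proposition}\label{pr:infinite}
If $\Sing(w)\setminus V(\tau)$ contains primes $\fp\subsetneq\fq$, then
$\Dsg(B)$ does not have finite type. The same holds for
$\Sing(w)\setminus V(x)$ and $\Dcsg(B)$.
\end{proposition}
\begin{proof}
Suppose that every object of the quotient category is a summand of a
finite sum of shifts of $Z$. Choose $F$ with support $V(\fp)$ and
$a\in\fq\setminus\fp$, and let $F_n$ be the cone of $a^n$ on $F$.
Localisation at $\fq$ factors through the quotient category, and we now
work in $\MF(S_\fq,w)$.

Choose $N$ so that $a^N$ annihilates the $a$-power torsion in
$\End_*(Z)$. The module $\Hom_*(F,F_n)$ is $a$-power torsion, and is a
summand of a sum of shifts of $\End_*(Z)$. So it is annihilated by
$a^N$. It contains $E/a^nE$, where $E=\End_*(F)$. Taking $n=N+1$ and
using Nakayama's lemma, we get $a^NE=0$. This is impossible, since
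$E_\fp\ne0$ and $a\notin\fp$.
\end{proof}

\section{Abelian Sylow subgroups}\label{se:abelian}

From now on $k$ has characteristic $p$. In this section $p$ is odd, $G$
has an abelian Sylow $p$-subgroup $P$ of rank $r$, and
$W=N_G(P)/C_G(P)$. The order of $W$ is prime to $p$.

By Swan's theorem~\cite{Sw}, restriction from $G$ to $N_G(P)$ is an
isomorphism in mod $p$ cohomology. We have
$C_G(P)=P\times O_{p'}C_G(P)$, and
$N_G(P)/O_{p'}C_G(P)\cong P\rtimes W$ by the Schur--Zassenhaus theorem.
So $C^*BG\simeq C^*B(P\rtimes W)$. This in turn is quasi-isomorphic to
the endomorphism DG algebra of an injective resolution of $k$ over
$k(P\rtimes W)$; see~\cite[\S4]{BK}.

By~\cite[Theorem~5.2.2]{Go}, $P$ is a direct product of $W$-invariant
homocyclic subgroups $P_c$. In the radical of $\bF_pP_c$, choose a
$W$-invariant complement $U_c$ to the square of the radical. Then
$U=\bigoplus U_c$ is isomorphic to $P/\Phi(P)$ as a representation of
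$W$. Let $y_1,\dots,y_r$ be a union of bases of the $U_c$, and let
$\ell_j$ be the exponent of the factor to which $y_j$ belongs. The
$y_j$ generate $kP$ and satisfy $y_j^{\ell_j}=0$, so counting
dimensions gives
\[ kP=k[y_1,\dots,y_r]/(y_1^{\ell_1},\dots,y_r^{\ell_r}). \]
Let $z_1,\dots,z_r$ be the dual basis of $U^*$. Regard the $y_j$ and
$z_j$ as variables of degrees $0$ and $-2$, and put
\[ w_P=\sum_jz_jy_j^{\ell_j},\qquad Q_P=Q(k[z],y,w_P). \]

Since $W$ acts on $U$ by block diagonal matrices over $\bF_p$, the
$y_j^{\ell_j}$ transform in the same way as the $y_j$. So $w_P$ is
invariant. Let $W$ act on the span of the $\xi_\alpha$ by regarding
them as the basis dual to the monomials $y^\alpha$. Then
$\xi=\sum\xi_\alpha y^\alpha$ is invariant, and hence $W$ acts on $Q_P$
by DG algebra automorphisms. We have $\ell_j\ge3$, so
Lemma~\ref{le:HQ} identifies $H_*Q_P$ equivariantly with the algebra of
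differential forms $k[z]\otimes\Lambda(dz_1,\dots,dz_r)$. Here $dz_j$
stands for the class $t_j$.

\begin{proposition}\label{pr:QP}
The DG algebra $C^*BG$ is quasi-isomorphic to $Q_P^W$.
\end{proposition}
\begin{proof}
Reduce the factorisation $Q_P[[y]]$ modulo the $y_j^{\ell_j}$. As $w_P$
becomes zero, we obtain a complex $I=Q_P\otimes kP$ of free
$kP$-modules. It lies in non-positive degrees and has a compatible
action of $W$.

Apply Proposition~\ref{pr:QK} with $b_j=z_jy_j^{\ell_j-1}$, and reduce
the maps and homotopies in the same way. We find that $I$ is homotopy
equivalent to a shift of the tensor product over $j$ of the complexes
\[ \Lambda_j\theta_j\xrightarrow{y_j}\Lambda_j
 \xrightarrow{y_j^{\ell_j-1}}\Lambda_jz_j\theta_j
 \xrightarrow{y_j}\Lambda_jz_j\to\cdots,\qquad
 \Lambda_j=k[y_j]/(y_j^{\ell_j}). \]
Each of these has one dimensional homology, so $H_*I$ is one
dimensional. Let $\nu\in kP$ be the sum of the group elements. Then
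$1\otimes\nu$ is an invariant cycle of degree zero, and it is not a
boundary. Hence $I$ is an injective resolution of $k$ over $kP$, and so
also over $k(P\rtimes W)$.

Right multiplication gives a $W$-equivariant map of DG algebras
$Q_P^\op\to\iEnd_{kP}(I)$. Its composite with the quasi-isomorphism
$\iEnd_{kP}(I)\to\iHom_{kP}(k,I)=Q_P\otimes\nu$ is an isomorphism, so
it is a quasi-isomorphism. There is an equivariant isomorphism
$Q_P\cong Q_P^\op$ given by $z_j\mapsto-z_j$ and
$\xi_\alpha\mapsto-\xi_\alpha$. Taking $W$-invariants is exact, and the
result follows.
\end{proof}

Now suppose that $W$ is generated by reflections. A reflection acts
non-trivially on only one $U_c$, so $W$ is a direct product of
reflection groups acting on the individual $U_c$. We use the theorems
of Chevalley--Shephard--Todd and Solomon~\cite{So}, which hold when
$|W|$ is invertible in the field~\cite[\S\S7.2--7.3]{B1}. They say that
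there are algebraically independent homogeneous polynomials $f_i$, of
degrees $d_i$, such that
\begin{equation}\label{eq:Solomon}
\bigl(k[z]\otimes\Lambda(dz_1,\dots,dz_r)\bigr)^W
 =k[f_1,\dots,f_r]\otimes\Lambda(df_1,\dots,df_r).
\end{equation}
We choose $f_i$ over $\bF_p$, involving only variables from the same
block as $z_i$.

\begin{theorem}\label{th:abelian}
The formula in Theorem~\ref{th:explicit} defines a potential $w$, and
for this potential $B\simeq C^*BG$.
\end{theorem}
\begin{proof}
Let $W$ act trivially on the variables $\tau_i$, of degree $2d_i-2$,
and make the substitution
\[ y_j\longmapsto\sum_i\tau_i\,\frac{\partial f_i}{\partial z_j}. \]
This preserves degrees. It is $W$-equivariant, because the $f_i$ are
invariant and the $\partial/\partial z_j$ transform in the same way as
the $y_j$. Each $\ell_j$ is a power of $p$, and $\ell_i=\ell_j$
whenever $\partial f_i/\partial z_j\ne0$. So $w_P$ is sent to
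\[ \sum_i\tau_i^{\ell_i}\sum_jz_j
   \Bigl(\frac{\partial f_i}{\partial z_j}\Bigr)^{\ell_i}. \]
The inner sums are therefore invariant, and the $g_i$ are well defined.
Identifying $x_i$ with $f_i$, the displayed element is $w$.

The substitution is linear, so it may be applied to the invariant
series $\xi\in Q_P[[y]]$. The result is a $w$-system in the DG
$k[x]$-algebra $Q_P^W$, and this gives a map $B\to Q_P^W$. The
coefficient of $\tau_i$ in the system is
$\sum_j(\partial f_i/\partial z_j)\xi_j$, whose class is $df_i$. So on
$H_*B=k[x]\otimes\Lambda(t_1,\dots,t_r)$ the map sends $x_i$ to $f_i$
and $t_i$ to $df_i$. By~\eqref{eq:Solomon} it is a quasi-isomorphism.
Now apply Proposition~\ref{pr:QP}.
\end{proof}

\section{Groups of Lie type}\label{se:Lie}

In this section we write $C^*BG$ as a tensor product of two algebras
with even homology. In each factor, every obstruction to
solving~\eqref{eq:system} can be absorbed into the potential. Power
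series are used in a similar way by Angeltveit~\cite{An} to describe
$A_\infty$ structures on quotients of even ring spectra.

Let $R=k[x_1,\dots,x_r]$ and $Z=R[x'_1,\dots,x'_r]$, with
$|x_i|=|x'_i|=-2d_i$, and let $|\tau_i|=2d_i-2$. Given $\psi_i\in R$ of
degree $-2d_i$, put $a_i=x_i-x'_i$ and $a'_i=x'_i-\psi_i$.

\begin{lemma}\label{le:tensor}
Let $L$ and $L'$ be DG $Z$-algebras, semifree as $Z$-modules, whose
unit maps induce isomorphisms $Z/(a)\cong H_*L$ and
$Z/(a')\cong H_*L'$. Then there is a potential
$w\equiv\sum_i(x_i-\psi_i)\tau_i$ modulo $(\tau)^2$, and a
quasi-isomorphism $B\to L\otimes_ZL'$.
\end{lemma}
\begin{proof}
We first construct a series $u\in Z[[\tau]]$ and a $u$-system $\eta$ in
$L$, such that the linear term of $u$ is $\sum a_i\tau_i$ and all
higher coefficients lie in $R$. Choose $\eta_i$ with $d\eta_i=a_i$.
Suppose that $\alpha$ has weight at least two, and that the
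coefficients of smaller weight have been chosen to
satisfy~\eqref{eq:system}. The element
$c=\sum_{\beta+\gamma=\alpha}\eta_\beta\eta_\gamma$ is a cycle, because
$dc$ is the coefficient of $\tau^\alpha$ in
$(u-\eta^2)\eta-\eta(u-\eta^2)=0$. The map $R\to H_*L$ is an
isomorphism, so $c=u_\alpha-d\eta_\alpha$ for some $u_\alpha\in R$ and
$\eta_\alpha\in L$. This completes the inductive step.

In the same way we construct $u'$, with linear term $\sum a'_i\tau_i$,
and a $u'$-system $\eta'$ in $L'$. Since $a_i+a'_i=x_i-\psi_i$, the
series $w=u+u'$ lies in $R[[\tau]]$. The coefficients of $\eta$ and
$\eta'$ have odd degree, so $\eta\eta'+\eta'\eta=0$ in
$(L\otimes_ZL')[[\tau]]$. Thus $\eta+\eta'$ is a $w$-system, and it
defines a map $B\to L\otimes_ZL'$.

The ordered products of the $\eta_i$ define a $Z$-linear chain map
$\Kos_Z(a)\to L$. It is a quasi-isomorphism, since $a$ is a regular
sequence. We have a similar map for $L'$. Consider the maps
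\[ \Kos_R(a+a')\to\Kos_Z(a)\otimes_Z\Kos_Z(a')\to L\otimes_ZL', \]
where the first sends the $i$th exterior generator to the sum of the
two $i$th generators. The second is a quasi-isomorphism, by
semifreeness. After a change of exterior basis the middle term becomes
$\Kos_R(a+a')\otimes_R\Kos_Z(a)$, and the first map is induced by the
quasi-isomorphism $R\to\Kos_Z(a)$. So the composite is a
quasi-isomorphism.

Expand an ordered product of the elements $\eta_i+\eta'_i$, and move
the $\eta'_i$ to the right of the $\eta_j$. This shows that the
composite agrees with $\Kos_R(a+a')\to B\to L\otimes_ZL'$. The result
follows from Lemma~\ref{le:HQ}.
\end{proof}

Let $G$ be as in Theorem~\ref{th:groups}\,(b), and put
$Y=B\mathbf G(\bC)\phat$. We need two results from the literature.

The first is Friedlander's theorem~\cite[Theorem~12.2]{Fr}; see also
\cite[\S1]{GL} for this formulation. There is a self-equivalence $\psi$
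of $Y$ such that $BG\phat$ is the homotopy pullback of the two maps
$(1,1)$ and $(1,\psi)$ from $Y$ to $Y\times Y$.

The second is Horel's theorem~\cite[Theorem~3.5]{Ho}. An
$\bE_2$-algebra over $\bF_p$ whose cohomology is a polynomial ring on
classes of even degree is equivalent, as an $\bE_2$-algebra, to that
polynomial ring with zero differential.

\begin{theorem}\label{th:Lie}
For $G$ as in Theorem~\ref{th:groups}\,{\rm(b)}, there is a potential
$w$ with $B\simeq C^*BG$.
\end{theorem}
\begin{proof}
Both algebras are compatible with extension of scalars, so we may take
$k=\bF_p$. Write $H^*Y=R$, $H^*(Y\times Y)=Z$ and $\psi_i=\psi^*(x_i)$.
The space $Y\times Y$ is simply connected, with cohomology of finite
type. So Friedlander's theorem and the Eilenberg--Moore theorem give an
equivalence of $\bE_\infty$-algebras
\begin{equation}\label{eq:EM}
C^*BG\simeq C^*Y\otimes^{\mathbf L}_{C^*(Y\times Y)}C^*Y.
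\end{equation}

Let $\cA$ be the symmetric monoidal $\infty$-category of
$\bE_1$-algebras over $k$. By Dunn additivity
\cite[Theorem~5.1.2.2]{Lu}, an $\bE_2$-algebra is an associative
algebra in $\cA$. In this way $C^*(Y\times Y)$ is an algebra in $\cA$,
and the two copies of $C^*Y$ are right and left modules over it in
$\cA$. Tensor products and geometric realisations in $\cA$ are computed
on underlying complexes. So the $\bE_1$-algebra
underlying~\eqref{eq:EM} is the two-sided bar construction formed in
$\cA$. This description uses only the $\bE_2$-structure of
$C^*(Y\times Y)$. By Horel's theorem we may therefore replace this
algebra by $Z$.

As $Z$ is commutative, left or right $Z$-modules in $\cA$ are the same
as $\bE_1$-algebras in $Z$-modules: both categories are monadic over
$\cA$, with monad $Z\otimes-$. The bar construction corresponds to the
tensor product of such algebras, as one checks on underlying complexes.
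Finally, $\bE_1$-algebras in $Z$-modules are represented by cofibrant
DG $Z$-algebras \cite[Theorem~4.1.8.4]{Lu}, which we may take to be
semifree as $Z$-modules.

We conclude that $C^*BG\simeq L\otimes_ZL'$, where $L$ and $L'$
represent the two copies of $C^*Y$. Their homology is $R$, with $x'_i$
acting as $x_i$ and as $\psi_i$ respectively. So Lemma~\ref{le:tensor}
applies.
\end{proof}

\section{$C^*BG$ and $C_*\Omega BG\phat$}\label{se:BG}

In this section we complete the proof of Theorem~\ref{th:groups}. The
following lemma holds for all finite groups. It uses infinite direct
sums, which we shall remove by means of supports.

\begin{lemma}\label{le:sums}
Let $G$ be a finite group with Sylow $p$-subgroup $P$. Every object of
$\D(C^*BG)$ is in the thick subcategory generated by the direct sums of
shifts of $C^*BP$.
\end{lemma}
\begin{proof}
Let $I=C^*EG$ be the cochains on the standard simplicial model of $EG$.
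It is a DG algebra with $G$-action, and a resolution of $k$ by free,
hence injective, $kG$-modules. We have $I^G=C^*BG$ and
$I^P\simeq C^*BP$. Let $M$ be a semifree $I^G$-module, and let
$X=I\otimes_{I^G}M$, a complex of $kG$-modules.

Multiplication $I\otimes I\to I$ is a homotopy equivalence of injective
resolutions. So
\[ (I\otimes X)^G=(I\otimes I)^G\otimes_{I^G}M\to M \]
is a quasi-isomorphism of left $I^G$-modules. By transfer,
$(I\otimes X)^G$ is a summand of $(I\otimes X)^P$. The radical
filtration of $X$ over $kP$ is finite, and its layers $X_i$ are
complexes with trivial $P$-action. The functor $(I\otimes-)^P$ is
exact, so $(I\otimes X)^P$ has a finite filtration with layers
$I^P\otimes X_i$. Each of these is equivalent to a direct sum of shifts
of $I^P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
We have $C^*BG\simeq B$ by Theorems~\ref{th:abelian} and~\ref{th:Lie}.
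The two augmentation modules correspond, because a module with homology
$k$ is unique up to equivalence. Indeed, in a minimal $A_\infty$ model,
an operation $m_n(b_1,\dots,b_{n-1},1)$ with all $|b_i|<0$ has negative
degree, and so vanishes.

The derived endomorphism algebra of $k$ over $C^*BG$ is
$C_*\Omega BG\phat$; see~\cite{DGI} or~\cite[\S1.3]{Gr}. Reversal of
loops makes this equivalent to its opposite. So
$C_*\Omega BG\phat\simeq A$ by Proposition~\ref{pr:Koszul}.

The module $C^*BP$ is in $\Db(C^*BG)$, by the Evens--Venkov theorem.
Suppose that $a\in S$ acts as zero on it. By Remark~\ref{rk:action} and
Lemma~\ref{le:sums}, $a$ acts nilpotently on every $C^*BG$-module. So
every object of $\Db(C^*BG)$ has support contained in that of $C^*BP$.
By Theorem~\ref{th:thick}, it lies in $\Thick(C^*BP)$.
\end{proof}

\section{The singular locus and the nucleus}\label{se:nucleus}

We recall the terms used in Theorem~\ref{th:explicit}\,(ii). The
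\emph{nucleus} of $G$~\cite{B2} is the union of the images of the
spectra of $H^*BE$ in the spectrum of $H^*BG$, where $E$ runs over the
elementary abelian $p$-subgroups such that $C_G(E)$ is not
$p$-nilpotent. The \emph{support} of $\Dsg(C^*BG)$~\cite[\S4]{Pe} is
the set of primes $\fp$ of $H^*BG$ for which some $X$ in $\Db(C^*BG)$
has $X_\fp\notin\Thick((C^*BG)_\fp)$.

Let $G$ be as in case (a), with the notation of
Section~\ref{se:abelian}. The primes of $H^*BG=k[x]\otimes\Lambda(t)$
are the same as those of $R=k[x]$. Put
\[ \Delta=\det(\partial g_i/\partial x_m)\in R,\qquad
 J=(\partial w/\partial x_1,\dots,\partial w/\partial x_r)\subseteq S. \]

\begin{lemma}\label{le:Delta}
The nucleus of $G$ is $V(\Delta)$. It is empty if and only if $W=1$.
\end{lemma}
\begin{proof}
The derivative of a $p$th power is zero. So differentiating the
definition of $g_i$ gives
\[ \sum_m\frac{\partial g_i}{\partial x_m}\,
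 \frac{\partial f_m}{\partial z_j}
 =\Bigl(\frac{\partial f_i}{\partial z_j}\Bigr)^{\ell_i}. \]
The matrix $(\partial f_i/\partial z_j)$ is block diagonal. Let
$\delta_c\ne0$ be the determinant of the block belonging to $P_c$, and
let $e_c$ be the exponent of $P_c$. Taking determinants, we get
$\Delta=\prod_c\delta_c^{e_c-1}$. So $V(\Delta)$ is the image of the
locus where the quotient map
$\operatorname{Spec}k[z]\to\operatorname{Spec}R$ is not \'etale. This
locus is the union of the fixed spaces of the non-identity elements of
$W$.

On the other hand, restriction from $P$ to its largest elementary
abelian subgroup $\Omega_1P$ is an isomorphism modulo nilpotents. It
identifies $\operatorname{Spec}k[z]$ equivariantly with the affine
space $k\otimes\Omega_1P$. For $E\le\Omega_1P$, the group $C_G(E)$ has
Sylow subgroup $P$ and automiser $C_W(E)$. By Burnside's normal
$p$-complement theorem, it is $p$-nilpotent if and only if $C_W(E)=1$.
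The fixed space of an element of $W$ is spanned by its fixed points in
$\Omega_1P$. So the nucleus is the image of the same union of fixed
spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
The formula for $w$ was established in Theorem~\ref{th:abelian}.

(i) We must show that $\Sing(w)=V(J)$. A derivation takes $\fq^2S_\fq$
into $\fq S_\fq$, so $\Sing(w)\subseteq V(J)$. For the converse, note
that $\partial w/\partial\tau_i=0$. Also, $g_i$ has degree
$\ell_i(d_i-1)+1\equiv1\pmod p$ in the $z_j$, so Euler's identity gives
$w=\sum_md_mx_m\,\partial w/\partial x_m$. Thus if $\fq\supseteq J$,
the prime $\fq_0=\fq\cap\bF_p[x,\tau]$ contains $w$ and all its partial
derivatives. By the Jacobian criterion over the perfect field $\bF_p$,
we have $uw\in\fq_0^2$ for some $u\notin\fq_0$. We may replace $u$ by a
homogeneous component outside $\fq_0$. Hence $\fq\in\Sing(w)$.

(ii) Let $\fp$ be a prime of $R$. The localisation of $B$ at $\fp$ is
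$Q(R_\fp,\tau,w)$. Under Theorem~\ref{th:DQ}, the functor
$X\mapsto X_\fp$ becomes extension of scalars from $S$ to
$S'=R_\fp[[\tau]]$. The supports of the objects of $\MF(S,w)$ cover
$V(J)$. So by Lemma~\ref{le:supp} and Corollary~\ref{co:small}, $\fp$
is in the support of $\Dsg(C^*BG)$ if and only if some prime of $S'$
contains $J$ but not $(\tau)$.

If $\Delta\notin\fp$ then the matrix $(\partial g_i/\partial x_m)$ is
invertible over $R_\fp$. So $JS'$ contains each $\tau_i^{\ell_i}$, and
there is no such prime. If $\Delta\in\fp$ then this matrix is singular
over $\kappa(\fp)$. So $J$ generates a proper ideal of
$\kappa(\fp)[[\tau]]$ with at most $r-1$ generators. Since $(\tau)$ has
height $r$ in this ring, a minimal prime of that ideal does not contain
$(\tau)$. Its inverse image in $S'$ is a prime of the required kind. So
the support is $V(\Delta)$, and we apply Lemma~\ref{le:Delta}.

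(iii) If $W=1$ then $\Delta$ is a unit. So $\Sing(w)\subseteq V(\tau)$
and $\Dsg(C^*BG)=0$. Next, let $P$ be cyclic of order $\ell$, with
$|W|=e$. Then $f=z^e$ and $w=e\,x^h\tau^\ell$, where
$h=\ell-(\ell-1)/e$. If $e>1$, both categories have finite type by
Example~\ref{eg:rank1}. If $e=1$, the Smith normal form argument given
there still applies to $\Dcsg(C^*BG)$, over the ring $S[x^{-1}]$.

Now let $r\ge2$. We apply Proposition~\ref{pr:infinite}. The primes
$(\tau)\subsetneq(\tau,x_1)$ lie in $\Sing(w)\setminus V(x)$, so
$\Dcsg(C^*BG)$ does not have finite type. Suppose also that $W\ne1$.
Then $\Delta\in(x)$, and the proof of (ii) gives a prime
$\fq\supseteq J+(x)$ of $S$ not containing $(\tau)$. If $\fq=(x)$, we
use the chain $(x)\subsetneq(x,\tau_1)$. Otherwise $\fq$ has height
greater than $r$. As $J$ has $r$ generators, $\fq$ then properly
contains a minimal prime of $J$. In both cases we have a chain in
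$\Sing(w)\setminus V(\tau)$, so $\Dsg(C^*BG)$ does not have finite
type.
\end{proof}

\section{Symmetric and general linear groups}

We end by writing down the potential for some familiar groups. Let $p$
be odd, let $P=(\bZ/\ell)^m$ with $1\le m<p$, and let
$W=\bZ/e\wr\fS_m$ act by monomial matrices, where $e$ divides $p-1$.
Put $s_n=\sum_jz_j^{en}$. The invariants form the polynomial ring
$k[s_1,\dots,s_m]$, and we may take $f_i=s_i/(ei)$. Then
$\partial f_i/\partial z_j=z_j^{ei-1}$, and Theorem~\ref{th:explicit}
gives
\begin{equation}\label{eq:wreath}
w=\sum_{i=1}^m\tau_i^\ell\,s_{\ell i-(\ell-1)/e},\qquad
|s_n|=-2en,\quad|\tau_i|=2ei-2.
\end{equation}
Newton's identities express the higher $s_n$ in terms of
$s_1,\dots,s_m$.

Formula~\eqref{eq:wreath} applies to $GL_n(q)$ for $p\nmid q$, provided
that $m=\lfloor n/e\rfloor$ satisfies $1\le m<p$. Here $e$ is the order
of $q$ modulo $p$, and $\ell$ is the $p$-part of $q^e-1$. It also
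applies to $\fS_n$ for $p\le n<p^2$, with $\ell=p$, $e=p-1$ and
$m=\lfloor n/p\rfloor$. Thus
\[ \Db(C^*B\fS_n)\simeq
 \MF\Bigl(k[[s_1,\dots,s_m,\tau_1,\dots,\tau_m]],\
 \sum_{i=1}^m\tau_i^p\,s_{pi-1}\Bigr). \]

\begin{example}
Let $G=\fS_6$ and $p=3$. Use the coordinates $x_1=s_1$ and $x_2=s_2$.
Then $x_1$, $x_2$, $\tau_1$, $\tau_2$ have degrees $-4$, $-8$, $2$,
$6$, and
\[ w=\tau_1^3x_2-\tau_2^3x_1(x_1^4+x_2^2),\qquad
 J=\bigl(\tau_2^3(x_1^4-x_2^2),\ \tau_1^3+\tau_2^3x_1x_2\bigr). \]
A prime in $V(J)\setminus V(\tau)$ does not contain $\tau_2$, so it
contains one of
\[ \fp_\pm=(x_2\mp x_1^2,\ \tau_1\pm x_1\tau_2). \]
In $S/\fp_\pm=k[[x_1,\tau_2]]$, every non-zero homogeneous element is a
monomial times a unit. So $\Sing(w)\setminus V(\tau)$ consists of
$\fp_+$, $\fp_-$ and their common specialisation $(x_1,x_2,\tau_1)$. It
follows that $\Dsg(C^*B\fS_6)$ has exactly five thick subcategories,
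although it does not have finite type.
\end{example}

\begin{thebibliography}{99}

\bibitem{An} V.~Angeltveit, \emph{Topological Hochschild homology and
cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12}
(2008), 987--1032.

\bibitem{B1} D.~J. Benson, \emph{Polynomial invariants of finite
groups}, London Math. Soc. Lecture Note Series, vol.~190, Cambridge
University Press, 1993.

\bibitem{B2} D.~J. Benson, \emph{Cohomology of modules in the principal
block of a finite group}, New York J. Math. \textbf{1} (1995),
196--205.

\bibitem{B3} D.~J. Benson, \emph{Classifying spaces of finite groups of
tame representation type}, arXiv:2208.07913.

\bibitem{BC} D.~J. Benson and J.~F. Carlson, \emph{Modules with
finitely generated cohomology}, preprint, 2023.

\bibitem{BG1} D.~J. Benson and J.~P.~C. Greenlees, \emph{Massey
products in the homology of the loopspace of a $p$-completed
classifying space: finite groups with cyclic Sylow $p$-subgroups},
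arXiv:2006.07160.

\bibitem{BG2} D.~J. Benson and J.~P.~C. Greenlees, \emph{The
singularity and cosingularity categories of $C^*BG$ for groups with
cyclic Sylow $p$-subgroups}, arXiv:2107.09389.

\bibitem{BG3} D.~J. Benson and J.~P.~C. Greenlees, \emph{Modules with
finitely generated cohomology, and singularities of $C^*BG$},
arXiv:2305.08580.

\bibitem{BK} D.~J. Benson and H.~Krause, \emph{Complexes of injective
$kG$-modules}, Algebra Number Theory \textbf{2} (2008), 1--30.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings},
revised edition, Cambridge University Press, 1998.

\bibitem{CI} J.~F. Carlson and S.~B. Iyengar, \emph{Thick subcategories
of the bounded derived category of a finite group}, Trans. Amer. Math.
Soc. \textbf{367} (2015), 2703--2717.

\bibitem{DGI} W.~G. Dwyer, J.~P.~C. Greenlees, and S.~Iyengar,
\emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006),
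357--402.

\bibitem{Dy} T.~Dyckerhoff, \emph{Compact generators in categories of
matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans.
Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{Fr} E.~M. Friedlander, \emph{\'Etale homotopy of simplicial
schemes}, Ann. of Math. Studies, vol.~104, Princeton University Press,
1982.

\bibitem{Go} D.~Gorenstein, \emph{Finite groups}, second edition,
Chelsea, 1980.

\bibitem{Gr} J.~P.~C. Greenlees, \emph{The singularity category and
duality for complete intersection groups}, arXiv:2504.03050.

\bibitem{GS} J.~P.~C. Greenlees and G.~Stevenson, \emph{Morita theory
and singularity categories}, Adv. Math. \textbf{365} (2020), 107055.

\bibitem{GL} J.~Grodal and A.~Lahtinen, \emph{String topology of finite
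groups of Lie type}, arXiv:2003.07852.

\bibitem{Hi} Y.~Hirano, \emph{Relative singular locus and Balmer
spectrum of matrix factorizations}, Trans. Amer. Math. Soc.
\textbf{371} (2019), 4993--5021.

\bibitem{Ho} G.~Horel, \emph{$E_2$-formality via obstruction theory},
arXiv:2407.16236.

\bibitem{Lu} J.~Lurie, \emph{Higher algebra}, version of September
2017.

\bibitem{Pe} T.~Peirce, \emph{The nucleus of a compact Lie group, and
support of singularity categories}, arXiv:2405.00457.

\bibitem{Po} L.~Positselski, \emph{Two kinds of derived categories,
Koszul duality, and comodule-contramodule correspondence}, Mem. Amer.
Math. Soc. \textbf{212} (2011), no.~996.

\bibitem{So} L.~Solomon, \emph{Invariants of finite reflection groups},
Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem{St} G.~Stevenson, \emph{Subcategories of singularity
categories via tensor actions}, Compos. Math. \textbf{150} (2014),
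229--272.

\bibitem{Sw} R.~G. Swan, \emph{The $p$-period of a finite group},
Illinois J. Math. \textbf{4} (1960), 341--346.

\bibitem{Ta} R.~Takahashi, \emph{Classifying thick subcategories of the
stable category of Cohen--Macaulay modules}, Adv. Math. \textbf{225}
(2010), 2076--2116.

\bibitem{Tu} J.~Tu, \emph{Matrix factorizations via Koszul duality},
Compos. Math. \textbf{150} (2014), 1549--1578.

\end{thebibliography}

\end{document}
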